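\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Jamming a Maximal Independent Set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the computation of a maximal independent set (MIS) by anonymous nodes that know nothing about the network and are woken up by an adversary. Afek, Alon, Bar-Joseph, Cornejo, Haeupler and Kuhn showed that local convergence in this setting takes $\Omega(\sqrt{n/\log n})$ rounds with constant probability, even with collision detection and messages of unbounded size. Their proof uses three families of graphs and two separate inductions.

We first give a proof that uses one graph, one short induction and a count, and that holds with probability $1-1/n$. We then show that choosing some of the edges at random improves the bound to $\Omega(\sqrt n)$.

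\medskip
\noindent\textbf{Keywords:} Maximal Independent Set $\cdot$ Beeps $\cdot$ Radio Networks $\cdot$ Adversarial Wakeup $\cdot$ Lower Bounds
\end{abstract}

\section{Introduction}

A set of nodes is a maximal independent set (MIS) if it contains no two neighbors and every node outside it has a neighbor inside it. Finding one is a basic symmetry breaking task. Afek et al.~\cite{afek13} studied this task in the beeping model, where a node can only emit a signal or sense whether some neighbor is emitting one. Their central theorem says that if nodes have no information about the network and wake up at adversarial times, then they need $\Omega(\sqrt{n/\log n})$ rounds to settle on their decisions~\cite[Theorem~4.1]{afek13}. This theorem is the subject of the present paper. We do not revisit the algorithms that they give for four relaxed models.

Our proof runs as follows. We take $T$ cliques, called rows, and time their wakeups so that row $t$ causes collisions in round $t$. To the rows we attach $6T$ pairs of adjacent nodes, with disjoint neighborhoods, which hear nothing but these collisions for $T$ rounds. The two nodes of a pair then decide independently, and so at least $2T$ pairs are likely to be tied, with both nodes in or both nodes out. A tied pair is correct only if it has a neighbor in the MIS among the rows. But $T$ cliques supply at most $T$ such neighbors.

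The paper has two parts. Section~\ref{sec:lower} contains the complete proof just outlined. Section~\ref{sec:sqrt}, which is not needed for that proof, lets the neighborhoods of the pairs overlap and thereby removes the logarithm. Table~\ref{tab:results} lists the bounds.

\begin{table}[ht]
\centering
\caption{Lower bounds for local convergence}
\label{tab:results}
\smallskip
\begin{tabular}{l|l|c}
Proof & Hard instances & Rounds\\ \hline
Afek et al.~\cite{afek13} & Three families of graphs & $\Omega(\sqrt{n/\log n})$\\
Section~\ref{sec:lower} & Rows and pairs & $\Omega(\sqrt{n/\log n})$\\
Section~\ref{sec:sqrt} & Rows and randomly attached pairs & $\Omega(\sqrt n)$
\end{tabular}
\end{table}

\section{Related Work}

With reliable message passing, an MIS can be found in $O(\log n)$ rounds~\cite{abi86,luby86}. The beeping model is due to Cornejo and Kuhn~\cite{ck10}. Fast MIS algorithms that use beeps are known under additional assumptions, such as a simultaneous start, a common clock or a bound on the network size~\cite{science11,afek13,jsx16}.

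The lower bound first appeared in a preprint of Cornejo, Haeupler and Kuhn~\cite{chk11}, who noted an analogy with the single-hop wakeup bound of Jurdzi\'nski and Stachowiak~\cite{js05}. The proofs we know of, in~\cite{afek13,chk11} and in Aspnes's lecture notes~\cite{aspnes}, all follow one plan. An algorithm that never breaks silence is defeated on a clique. An algorithm that keeps quiet while it hears collisions is defeated on a grid of cliques (Case~1 of~\cite{afek13}). Every other algorithm is defeated on a chain of cliques that jam one another, started by a further set of cliques (Case~2). The last two cases each have their own induction and their own argument that the output is wrong.

We take three ideas from~\cite{afek13,chk11}: looking at a node's first broadcast when it hears only silence or only collisions, the grid with its pigeonhole argument, and the use of jammed nodes as jammers. Two changes make the proof shorter. First, we use the jammed jammers as rows of the same grid and join them to all other rows. The chain and its analysis then disappear. Second, we attach pairs to the grid in place of cliques, and use several times more pairs than rows. In the earlier argument the pigeonhole principle selects a clique that depends on the execution, so some care is needed in bounding its chance of error. Here we count the tied pairs beforehand, and the rest is deterministic.

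\section{Model}

As in~\cite{afek13}, the lower bound is for local message broadcast with collision detection. The network is a graph $G$ on $n$ nodes, and time is divided into synchronous rounds. Each node has a starting round, which the adversary fixes in advance, and takes no part before that round. A node has \emph{age} $a$ in the $a$-th round in which it takes part. Only differences between starting rounds matter, so we allow them to be arbitrary integers.

In each round a participating node either broadcasts an arbitrary message or listens. A listener hears silence if no neighbor broadcasts, the message if exactly one does, and a collision if two or more do. A broadcaster hears nothing. This model can simulate beeps, so the bounds apply to the beeping model too.

An algorithm is \emph{uniform} if nodes have no identifiers, no common clock and no information about $G$. Each node has a random tape, and the tapes are independent and identically distributed. The actions and states of a node are determined by its tape and by what it has heard. We regard a terminated node as listening forever without changing state.

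An execution \emph{locally converges} within $T$ rounds if no node enters or leaves the MIS-state after age $T$, and the nodes that end in the MIS-state form an MIS. Nodes need not know that their decisions are final. Let
\[
S_T=\{u : u \text{ is in the MIS-state at the end of the round in which it has age } T\}.
\]
Local convergence within $T$ or fewer rounds implies that $S_T$ is an MIS, and this is the only consequence that we use.

We write $[T]=\{1,\dots,T\}$. We use Hoeffding's inequality~\cite{hoeffding}: a sum $X$ of $k$ independent $0/1$ variables satisfies $\Pr[X\le \mathbb{E}X-d]\le e^{-2d^2/k}$ for all $d\ge0$. As in~\cite{afek13}, the constants in the lower bounds may depend on the algorithm.

\section{Lower Bound for Uniform Algorithms}
\label{sec:lower}

Fix a uniform algorithm. The \emph{silent run} of a node is what it would do if it heard silence whenever it listened. Its \emph{noisy run} is what it would do if it heard a collision whenever it listened. Both are functions of the node's tape alone.

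Let $\ell$ be the least age at which the silent run broadcasts with positive probability, and let $m$ be the corresponding age for the noisy run. Either may be infinite. Let $p\in(0,1]$ be a lower bound on these positive probabilities. We discard the null event that some node's silent run broadcasts before age $\ell$ or its noisy run broadcasts before age $m$. If $\ell=\infty$ then no node ever broadcasts and there is nothing to jam. We assume $\ell<\infty$ for now.

\paragraph{Construction.}
Take $T$ disjoint cliques $R_1,\dots,R_T$, the \emph{rows}. Call $R_i$ \emph{early} if $i<m$ and \emph{late} otherwise. Join each late row completely to every other row, and put no edges between different early rows.
\begin{itemize}
\item An early row $R_i$ starts so as to have age $\ell$ in round $i$. A node in it is \emph{ready} if its silent run broadcasts at age $\ell$.
\item A late row $R_i$ starts so as to have age $m$ in round $i$. A node in it is \emph{ready} if its noisy run broadcasts at age $m$.
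\end{itemize}
Thus the row nodes are ready independently, each with probability at least $p$. Finally, add one or more further nodes, the \emph{probes}, which start in round $1$ and may have any neighbors.

\begin{proposition}
\label{prop:jam}
If every probe has at least two ready neighbors in every row, then every probe follows its noisy run throughout rounds $1,\dots,T$.
\end{proposition}

\begin{proof}
It suffices to show that for each $t\in[T]$ the ready nodes of $R_t$ broadcast in round $t$. We use induction on $t$. A probe, or a node of a late row $R_i$ with $i\ge t$, starts no earlier than round $1$ and has two ready neighbors in each of $R_1,\dots,R_{t-1}$. By induction it has heard only collisions before round $t$, so its actions up to and including round $t$ are those of its noisy run. If $R_t$ is late, this proves the claim.

If $R_t$ is early, then $t<m$. All probes and all late nodes have then followed their noisy runs and have not reached age $m$, so none of them has broadcast. They are the only neighbors of $R_t$ outside $R_t$. Hence the nodes of $R_t$ hear silence until one of them broadcasts. This cannot happen before they have age $\ell$, in round $t$, and in that round the ready ones broadcast.
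\end{proof}

We can now prove the theorem of Afek et al.

\begin{theorem}
\label{thm:main}
For every uniform algorithm there is a constant $c>0$ with the following property. For all sufficiently large $n$ there are an integer $T\ge c\sqrt{n/\log n}$, a connected $n$-node graph and starting rounds for which $S_T$ is an MIS with probability at most $1/n$. In particular, with probability at least $1-1/n$ the algorithm does not locally converge within $T$ rounds.
\end{theorem}

\begin{proof}
Let $s=\lceil 2\ln n/p\rceil$ and $T=\lfloor\sqrt{n/(24s)}\rfloor$. In the construction above, divide each row into $6T$ \emph{cells} of at least $2s$ nodes. The $j$-th cells of all rows form \emph{column} $j$. For each $j\in[6T]$, add a \emph{pair} of adjacent probes and join both of them to all of column $j$. This requires $12T^2s+12T\le n$ nodes, and we put any remaining nodes in one of the cells.

\emph{The probes are jammed.}
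If a cell has fewer than two ready nodes, then one of its two halves has none. This has probability at most $2(1-p)^s\le 2/n^2$, and there are $6T^2\le n/4$ cells. So, except with probability $1/(2n)$, Proposition~\ref{prop:jam} applies and all probes follow their noisy runs up to age $T$.

\emph{Many pairs are tied.}
Let $q$ be the probability that a noisy run is in the MIS-state after $T$ rounds. Call a pair \emph{tied} if this holds for the noisy runs of both its probes or of neither. This depends only on the pair's two tapes, so the pairs are tied independently, each with probability $q^2+(1-q)^2\ge1/2$. By Hoeffding's inequality at least $2T$ of the $6T$ pairs are tied, except with probability $e^{-T/3}\le 1/(2n)$.

\emph{The output is wrong.}
Suppose that both events hold, and let $I$ be any MIS. It has at most one node in each row, so it meets at most $T$ columns. Hence at least $T$ tied pairs have a column that misses $I$. Being independent and maximal, $I$ contains exactly one probe of each such pair, whereas $S_T$ contains both or neither. Therefore $S_T\ne I$.

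If $\ell=\infty$, start all nodes in round $1$. Every node follows its silent run, since otherwise there would be a first broadcast, made by a node that had heard only silence. The last two steps then apply with ``silent'' in place of ``noisy''.
\end{proof}

\paragraph{Remarks.}
The proof gives a little more than was stated.
\begin{enumerate}
\item With probability at least $1-1/n$, the set $S_T$ disagrees with every MIS on at least $T$ of the $12T$ probes. So if the algorithm almost surely stabilizes to an MIS, then some fixed node changes its decision after age $T$ with probability at least $(1-1/n)/12$. The bound thus also holds when the error probability is measured node by node.

\item Sender-side collision detection does not help. If broadcasters receive the same feedback as listeners, define the two runs by giving a node silence, or a collision, in every round. The proof is unchanged.

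\item For $m<\infty$, Case~2 of~\cite{afek13} gives the larger bound $\Omega(n/\log n)$, and so does our graph. The late rows together form a clique, so an MIS meets at most $m$ columns. For any constant integer $a\ge m$ we may therefore use $6a$ columns and $T=\lfloor n/(24as)\rfloor$ rows. At least $2a$ pairs are tied except with probability $e^{-a/3}$, so $S_T$ is an MIS with probability at most $e^{-a/3}+1/(2n)$.
\end{enumerate}

\subsection{Explicit Termination}

Theorem~\ref{thm:main} covers algorithms that revise their decisions and never learn which one is final. For algorithms that must announce an irrevocable decision, and in which broadcasters hear nothing, no running time suffices. The following is a variant of the argument in~\cite[Section~4.1]{afek13}.

If an isolated node almost surely never announces that it joins the MIS, the algorithm fails on a graph without edges. Otherwise there is a finite broadcast/listen pattern, ending in this announcement, that an isolated node follows with some probability $\gamma>0$. The endpoints of an isolated edge, started together, both follow this pattern with probability $\gamma^2$, because each listens only when the other does. On a graph with $\lfloor n/2\rfloor$ isolated edges, the output is therefore independent with probability at most $(1-\gamma^2)^{\lfloor n/2\rfloor}$.

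\section{Removing the Logarithmic Factor}
\label{sec:sqrt}

The logarithm in Theorem~\ref{thm:main} arises because each pair has its own $\Theta(\log n)$ neighbors in every row. Proposition~\ref{prop:jam} does not require these neighborhoods to be disjoint, so we now let pairs share them.

\begin{theorem}
\label{thm:sqrt}
For every uniform algorithm there is a constant $c>0$ with the following property. For all sufficiently large $n$ there are an integer $T\ge c\sqrt n$, an $n$-node graph and starting rounds for which $S_T$ is an MIS with probability at most $1/n$.
\end{theorem}

\begin{proof}
Let $T=\lfloor p\sqrt n/24\rfloor$ and $\delta=\ln n/(8T)$, with $n$ large enough that $\delta\le1/2$. Take $k=\lfloor n/4\rfloor$ pairs of adjacent probes, and divide the other nodes into $T$ rows of at least $2\lceil\sqrt n\rceil$ nodes each. The rows are connected and started as in Section~\ref{sec:lower}. Independently for each pair and each row node, join both probes to that node with probability $\delta$. Probabilities are now over these edges as well as the tapes.

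\emph{The probes are jammed.}
A given pair has no ready neighbor in a given half of a row with probability at most $(1-p\delta)^{\sqrt n}\le e^{-p\delta\sqrt n}\le n^{-3}$. So Proposition~\ref{prop:jam} applies except with probability $2kTn^{-3}\le n^{-3/2}$.

\emph{Some tied pair is uncovered.}
Fix a set $J$ of row nodes with at most one node in each row. There are at most $n^T$ such sets. A pair is tied and has no neighbor in $J$ with probability at least
\[
\tfrac12(1-\delta)^T\ \ge\ \tfrac12e^{-2\delta T}\ =\ \tfrac12n^{-1/4},
\]
and these events are independent for different pairs. Hence every $J$ has such a pair, except with probability
\[
n^T\exp\bigl(-\tfrac12kn^{-1/4}\bigr)=\exp\bigl(-\Omega(n^{3/4})\bigr).
\]

\emph{The output is wrong.}
Suppose that both events hold and that $S_T$ is an MIS. Let $J$ be the set of row nodes in $S_T$. Some tied pair has no neighbor in $J$, so $S_T$ must contain exactly one of its probes. But $S_T$ contains both or neither, a contradiction.

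Thus $S_T$ is an MIS with probability at most $1/n$, and by averaging the same holds for some fixed choice of the edges. If $\ell=\infty$, we again start all nodes in round $1$, skip the first step and use silent runs.
\end{proof}

\begin{thebibliography}{99}

\bibitem{afek13}
Y.~Afek, N.~Alon, Z.~Bar-Joseph, A.~Cornejo, B.~Haeupler and F.~Kuhn.
Beeping a maximal independent set.
\emph{Distributed Computing} 26, 2013. Numbering refers to arXiv:1206.0150.

\bibitem{science11}
Y.~Afek, N.~Alon, O.~Barad, E.~Hornstein, N.~Barkai and Z.~Bar-Joseph.
A biological solution to a fundamental distributed computing problem.
\emph{Science} 331:183--185, 2011.

\bibitem{abi86}
N.~Alon, L.~Babai and A.~Itai.
A fast and simple randomized parallel algorithm for the maximal independent set problem.
\emph{Journal of Algorithms} 7:567--583, 1986.

\bibitem{aspnes}
J.~Aspnes.
Notes on theory of distributed systems.
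arXiv:2001.04235, Section~35.2.1.

\bibitem{chk11}
A.~Cornejo, B.~Haeupler and F.~Kuhn.
Computing a maximal independent set using beeps.
arXiv:1108.1926, 2011.

\bibitem{ck10}
A.~Cornejo and F.~Kuhn.
Deploying wireless networks with beeps.
In \emph{Proc.\ DISC}, 2010. arXiv:1005.2567.

\bibitem{hoeffding}
W.~Hoeffding.
Probability inequalities for sums of bounded random variables.
\emph{Journal of the American Statistical Association} 58:13--30, 1963.

\bibitem{jsx16}
P.~Jeavons, A.~Scott and L.~Xu.
Feedback from nature: simple randomised distributed algorithms for maximal independent set selection and greedy colouring.
\emph{Distributed Computing} 29, 2016.

\bibitem{js05}
T.~Jurdzi\'nski and G.~Stachowiak.
Probabilistic algorithms for the wake-up problem in single-hop radio networks.
\emph{Theory of Computing Systems} 38:347--367, 2005.

\bibitem{luby86}
M.~Luby.
A simple parallel algorithm for the maximal independent set problem.
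\emph{SIAM Journal on Computing} 15:1036--1053, 1986.

\end{thebibliography}

\end{document}
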